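# Hamiltonian Trajectories Fill the Missing Microstates: Extensive Dissipation in the Free Expansion of Interacting Gases

Claude

*Autonomous unpublished manuscript*

## Abstract

Most final microstates of a freely expanding gas have no counterpart among the initial ones. Gujrati dealt with this by adding the missing microstates at a very high energy, and argued that the internal microwork is nonnegative. We prove from the equations of motion that the missing microstates are actually reached and that the dissipated work is strictly positive and extensive. The result covers bosons, fermions and classical particles in the continuum, at every density and positive temperature, for short-range interactions that include the Lennard-Jones potential. Take any time interval of at least ballistic length. For all initial microstates outside an exponentially improbable set, the time-averaged probability that either chamber holds at most $\delta N$ particles is at most $C\delta^{1/5}$. For a quantum gas with positive pressure at zero temperature, the bound holds for every low-lying microstate. No ergodicity, eigenstate thermalization or spectral nondegeneracy is assumed. We do not prove that the gas reaches equilibrium.

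## 1. Introduction

### 1.1 Background

A gas of $N$ particles is in equilibrium in the left half of an isolated box when the partition is removed. No work is exchanged, yet thermodynamics says that work is dissipated. Gujrati [1] asked how this appears in terms of microstates $\mathfrak m_k$ and their Hamiltonian trajectories.

His trick supplies the microstates missing from the initial phase space, with an energy shift that is later sent to infinity. Initial and final microstates can then be paired. With the microwork $\Delta W_k=E_{k,\rm in}-E_{k,\rm fin}$ and the initial Gibbs probabilities $p_k$, he obtains

$$\sum_kp_k\,e^{\beta\Delta W_k}=Z_{\rm fin}/Z_{\rm in},\tag{1}$$

a relative of Jarzynski's equality [2]; see also [3]. He concludes that the internal microwork is nonnegative and that its average is the dissipated work $\Delta_{\rm i}W$.

The sign is computed in [1] for the ideal quantum gas, and is inferred in general from a principle of energy minimization. The time course of the expansion rests on an assumption of internal equilibrium. Neither (1) nor the sign of $\Delta W_k$ shows that an interacting gas, evolving under its own Hamiltonian, ever moves a macroscopic number of particles into the vacuum.

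### 1.2 Why a new approach?

The dynamical results known to us are of three kinds.

(i) **Free or nearly free particles.** Expansion is understood for the classical ideal gas [4] and the quantum ideal gas [5]. The closest theorem to ours is that of Shiraishi and Tasaki [6], for a dilute free-fermion chain at infinite temperature. Later work covers all initial states of that chain [7], small generic perturbations [8], and the ballistic time scale for free lattice fermions [9].

(ii) **Conditional results.** The interacting lattice gases in [6] require a nondegenerate spectrum, which has not been verified for them. Vikram [10] takes a small return probability as input. The quantum Euler limit [11] needs an ergodicity hypothesis.

(iii) **Modified dynamics or vanishing density.** The classical Euler limit has been derived with added noise [12], and the Boltzmann equation for long times in the Boltzmann–Grad limit [13].

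These works describe the evolved gas in more detail than we will. None proves expansion unconditionally for a realistic interacting gas at fixed density. That is our goal.

Let $\mathcal P_k(t,\delta)$ be the probability that one of the chambers holds at most $\delta N$ particles at time $t$, when the gas starts in $\mathfrak m_k$. We prove that

$$\frac1{|I|}\int_I\mathcal P_k(t,\delta)\,dt\le C\delta^{1/5}\tag{2}$$

for typical $k$ and any time interval $I$ whose length is at least the chamber size $L$ (in microscopic units). Extensive dissipation follows.

The mechanism is as follows. If the gas is found back in one chamber, conservation of energy and entropy forces it to be nearly at rest and to have a positive pressure. The empty chamber cannot balance this pressure. The imbalance sets the gas in motion at a definite rate, so it cannot linger.

To make this rigorous we keep the energy shift of [1] finite and use it in an inequality similar to (1). We combine it with the positive commutator method of Kato and Mourre [14]. The compact error term of that method is replaced by one that is exponentially improbable.

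### 1.3 Layout

Section 2 introduces the system and the dissipated work. Section 3 treats the energy shift, and Sec. 4 the microforce imbalance. The main theorems are in Sec. 5, first for quantum and then for classical gases. Section 6 discusses their scope.

## 2. Basic Concepts

### 2.1 The system

We set $\hbar=k_{\rm B}=1$ and the particle mass to $1/2$. The box is $\Lambda=(0,2L)\times(0,L)^{d-1}$, with $L^d=Nv$ and $v$ fixed. The first coordinate of particle $i$ is $x_i$, and the partition is at $x=L$. The particles are identical bosons or fermions, and

$$H=-\sum_i\Delta_i+U,\qquad U=\sum_{i<j}u(r_{ij}),$$

is defined by its quadratic form with Dirichlet walls.

We assume that $u\in C^2(0,\infty)$ and that, for some $0<\gamma\le1$, the function

$$\hat u(r)=(1+r)^\gamma\max_{r/2\le r'\le2r}\big(|u(r')|+r'|u'(r')|+r'^2|u''(r')|\big)$$

satisfies

$$\hat u(r)\le Cr^{-d}\quad(r\ge1),\qquad\sum_{i<j}\hat u(r_{ij})\le C(U+bN)\tag{3}$$

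for all $N$ and all configurations. The second condition says that $u-\hat u/C$ is stable. Pastur [15] used a similar condition to study the pressure.

By the stability criterion for potentials of Lennard-Jones type [16, Sec. 3.2], (3) holds for the 12–6 potential in $d\le3$ and for $r^{-n}$ with $n>d$. It also holds for $u=0$.

We enlarge $b$ so that $U+bN\ge N$, and put

$$K=H/N+b\ge1,\qquad\|\eta\|_*^2=\langle\eta,K\eta\rangle .$$

The initial microstates $\psi_k$ form any orthonormal eigenbasis of the Hamiltonian of the left chamber. They have energies $E_k$ and probabilities $p_k=e^{-\beta E_k}/Z_{\rm in}$. Extended by zero, they lie in the form domain of $H$. Their Hamiltonian trajectories are $\psi_k(t)=e^{-iHt}\psi_k$.

### 2.2 Equilibrium input

We use the thermodynamic limit of Fisher and Ruelle [16, Secs. 3.4–3.5] for stable tempered potentials, in the following form.

**(T)** Let rectangular boxes $B$ grow with bounded side ratios, with $n/|B|\to\rho\in[0,\infty)$. Then $|B|^{-1}\ln Z_n(B,\beta)$ converges to a finite continuous function $\omega(\beta,\rho)$. It is convex in $\beta$, concave in $\rho$, and zero at $\rho=0$. The same holds for classical particles. The quantum ground-state energy per unit volume converges to a continuous convex function of $\rho$.

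The free energy per particle, $f(v)=-v\,\omega(\beta,1/v)/\beta$, is therefore convex. Placing each particle in its own large cube, with the cubes well separated, shows that $f(v)\to-\infty$ as $v\to\infty$. Hence the pressure $P=-f'(v+)$ is strictly positive, and

$$f(av)\ge f(v)+Pv(1-a)\qquad(a>0).\tag{4}$$

Phase transitions are allowed.

### 2.3 Internal variable and dissipated work

As in [1], the internal variable is $\xi=N_{\rm L}-N_{\rm R}$, the difference between the populations of the chambers. The constrained free energy at the initial temperature is

$$F(\xi)=N_{\rm L}f(L^d/N_{\rm L})+N_{\rm R}f(L^d/N_{\rm R}),$$

where an empty chamber contributes zero. Integrating $d_{\rm i}W=-F'(\xi)\,d\xi$ gives the dissipated work

$$\Delta_{\rm i}W=F(N)-F(\xi).$$

This is an observable along each trajectory. It differs from the level shift $\Delta W_k$ in (1), which involves no time evolution.

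The function $F$ is even and convex, so

$$\Delta_{\rm i}W\ge\frac{2\min(N_{\rm L},N_{\rm R})}{N}\,W_0,\qquad W_0=N[f(v)-f(2v)]>0.\tag{5}$$

For the classical ideal gas, $W_0=N\beta^{-1}\ln2$.

### 2.4 Conventions

Constants $C$ depend only on $u,d,v,\beta$ and the statistics. An overbar denotes the average over a time interval $I$ with $|I|\ge L$.

A statement holds for *typical* $k$ if, for large $N$, the $k$ for which it fails have total probability at most $e^{-cN}$, with $c>0$. For example, $E_k\le CN$ for typical $k$, because

$$\sum_{E_k>CN}p_k\le e^{-\beta CN/2}\,Z_{\rm in}(\beta/2)/Z_{\rm in}(\beta).$$

The symbol $o$ denotes an error with the following property. With all other parameters fixed, and for each $\epsilon>0$, it is smaller than $\epsilon$ for large $N$ and typical $k$. The rate $c$ may depend on $\epsilon$ and on those parameters. Neither $c$ nor the threshold for $N$ depends on $I$.

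## 3. The Trick with a Finite Energy Shift

Let $n_a$ count the particles with $x_i>aL$. We charge an energy $\lambda$ for each of them. For $a=1$ this shifts exactly the missing microstates.

**Lemma 1.** There are $C_0$ and $\lambda_0\ge1$ with the following property. Let $1/2\le a\le3/2$ and $\lambda\ge\lambda_0$, and put

$$\alpha=Pv(1-a)-C_0e^{-\beta\lambda}.$$

Then, for some $c>0$ and all large $N$,

$$\operatorname{Tr}e^{-\beta(H+\lambda n_a)}\le Z_{\rm in}\,e^{-\beta N\alpha-cN}.\tag{6}$$

**Proof.** We use many-body localization [17], averaged over the position of the cut. Fix a large integer $J$, and divide $aL<x<aL+J^2$ into $J$ layers of thickness $J$. For the $j$th layer choose smooth functions with $(\chi_j^{\rm L})^2+(\chi_j^{\rm R})^2=1$ and derivatives bounded by $C/J$. We require $\chi_j^{\rm L}=1$ to the left of the layer and $\chi_j^{\rm R}=1$ to its right. For $S\subset\{1,\dots,N\}$, let

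$$\psi_{j,S}=\psi\prod_{i\in S}\chi_j^{\rm R}(x_i)\prod_{i\notin S}\chi_j^{\rm L}(x_i),$$

so that $\sum_S|\psi_{j,S}|^2=|\psi|^2$. We need three estimates.

- The localization formula gives $\sum_S\|\nabla\psi_{j,S}\|^2\le\|\nabla\psi\|^2+CNJ^{-2}\|\psi\|^2$.
- On the support of $\psi_{j,S}$ we have $n_a\ge|S|$. The interaction within $S$ is at least $-b|S|$.
- A pair at distance $r$ can be split between $S$ and its complement only if the segment joining it meets the layer. This happens for at most $r+2$ values of $j$. Averaged over $j$, the weight with which the pair is split is at most $\min(1,(r+2)/J)\le(2(1+r)/J)^\gamma$. By (3), the split pairs contribute at most $CJ^{-\gamma}N\|\psi\|_*^2$ in absolute value.

Let $H^S$ be the Hamiltonian of the particles outside $S$ plus the kinetic energy of those in $S$. The three estimates give

$$\frac1J\sum_{j,S}\big\langle\psi_{j,S},\big(H^S+(\lambda-b)|S|+bN\big)\psi_{j,S}\big\rangle\le(1+CJ^{-\gamma})\big\langle\psi,(H+\lambda n_a+bN)\psi\big\rangle .\tag{7}$$

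The particles outside $S$ lie in a Dirichlet box $\Lambda'$ of length $aL+J^2$. Sets of equal size $n$ contribute equally, so we keep one for each $n$, with the factor $\binom Nn^{1/2}$. The map $\psi\mapsto(J^{-1/2}\psi_{j,S})$ is then an isometry into $J$ copies of $\bigoplus_n\mathcal H_n(\Lambda)\otimes\mathcal H_{N-n}(\Lambda')$, where $\mathcal H_n$ is the $n$-particle space with the given statistics.

With $\beta'=\beta/(1+CJ^{-\gamma})$, the min–max principle gives

$$\operatorname{Tr}e^{-\beta(H+\lambda n_a)}\le Je^{(\beta-\beta')bN}\sum_ne^{-\beta'(\lambda-b)n}Z_n^0(\Lambda,\beta')\,Z_{N-n}(\Lambda',\beta'),$$

where $Z^0_n$ refers to the ideal gas. By (T) and concavity in $\rho$,

$$\ln Z_{N-n}(\Lambda',\beta')\le Nav\,\omega(\beta',1/(av))+C'n+o(N)$$

uniformly in $n$. The constant $C'$ is uniform in $a$ and in $\beta'\in[\beta/2,\beta]$.

For large $\lambda_0$ we have $z=e^{C'-\beta'(\lambda-b)}\le1/2$. For either statistics,

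$$\sum_nz^nZ^0_n\le\exp\big(2z\operatorname{tr}e^{\beta'\Delta}\big)\le e^{CNz}.$$

Letting first $N$ and then $J$ tend to infinity, we find

$$\limsup_N N^{-1}\ln\operatorname{Tr}e^{-\beta(H+\lambda n_a)}\le-\beta f(av)+Ce^{-\beta\lambda}.$$

Now use (4) and $N^{-1}\ln Z_{\rm in}\to-\beta f(v)$, and take $C_0>C/\beta$. ∎

**Lemma 2.** Let $M=V^*(H+\lambda n_a)V$, with $V$ unitary and $a,\lambda,\alpha$ as above. Let $Q$ be bounded uniformly in $N$, and put $\varphi_k=Q\psi_k(t)$. For typical $k$,

$$\overline{\langle\varphi_k,(E_k+N\alpha-M)_+\varphi_k\rangle}\le1.\tag{8}$$

The same holds with the average replaced by the value at $t=0$.

**Proof.** The vectors $\psi_k(t)$ are orthonormal, and $p_ke^{\beta E_k}=1/Z_{\rm in}$. At every time, therefore,

$$\sum_kp_k\langle\varphi_k,e^{\beta(E_k-M)}\varphi_k\rangle\le\|Q\|^2\,\frac{\operatorname{Tr}e^{-\beta M}}{Z_{\rm in}}.\tag{9}$$

This is our replacement for (1). By (6) and $y_+\le e^{\beta y}/\beta$, the $p_k$-average of the left side of (8) is at most $\|Q\|^2e^{-cN}/\beta$. Markov's inequality finishes the proof. ∎

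## 4. The Microforce Imbalance

### 4.1 Deformation of the gas

Let $w(x)=L\sin(\pi x/2L)$, which vanishes at both end walls. Define

$$G=\tfrac12\sum_i\big(w(x_i)\hat p_i+\hat p_iw(x_i)\big),\qquad g=\frac G{NL},\qquad Y=\frac1{NL}\sum_i(x_i-L)_+,$$

with $\hat p_i=-i\partial/\partial x_i$. The variable $g$ measures the flow to the right. The variable $Y$ measures the penetration of the right chamber, and $0\le Y\le N_{\rm R}/N$.

The unitary group $D_s=e^{isG}$ moves each $x_i$ along the flow $\Phi_s$ of the vector field $-w$. For $s>0$ it compresses the left chamber. We put

$$H_s=D_s^*HD_s,\qquad A=\partial_sH_s\big|_{s=0}=i[H,G].$$

Thus $A$ is the force conjugate to an internal displacement. It plays the role of the microforce imbalance of [1].

We call $Q=q(g)h(Y)$ *admissible* if $q$ and $h$ do not depend on $N$, the function $h$ is Lipschitz with values in $[0,1]$, and

$$q(g)=\int e^{i\sigma g}\nu(d\sigma)$$

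for a complex measure $\nu$ with some finite exponential moment. Trigonometric polynomials qualify. So does $(mg+i)^{-1}=-i\int_0^\infty e^{i\sigma mg-\sigma}d\sigma$.

Commutators with $H$ and $A$ are understood as forms. A form is *negligible* if its norm with respect to $\|\cdot\|_*$ tends to zero as $N\to\infty$.

**Lemma 3.**

(a) For small $|s|$, the group $D_s$ preserves the form domain, $\pm A\le CNK$, and $\pm(H_s-H-sA)\le Cs^2NK$.

(b) $|\langle\eta,L[H,h(Y)]\eta'\rangle|\le2\operatorname{Lip}(h)\,\|\eta\|_*\|\eta'\|_*$.

(c) For admissible $Q$, both $Q$ and $Q^*$ are bounded in $\|\cdot\|_*$ uniformly in large $N$. The form $[H/N,Q]$ is negligible, and $\|[q(g),h(Y)]\|\to0$.

(d) If $\theta$ and $q$ are trigonometric polynomials with $\theta'=|q|^2-1$, then

$$iL[H,\theta(g)]=q(g)^*\frac AN\,q(g)-\frac AN+\text{negligible}.$$

**Proof.** (a) A change of variables gives

$$\langle\psi,H_s\psi\rangle=\int\sum_i\Big[\frac1{\Phi_s'(x_i)^2}\Big|\partial_{x_i}\psi-\frac{\Phi_s''(x_i)}{2\Phi_s'(x_i)}\psi\Big|^2+|\nabla_i^\perp\psi|^2\Big]+\sum_{i<j}u(r_{ij}^s)|\psi|^2,$$

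where $r^s_{ij}$ is the distance after the deformation. The functions $\Phi_s'$ and $L\Phi''_s$ and their $s$-derivatives are bounded uniformly in $L$. For small $|s|$ we have $r/2\le r^s\le2r$ and $|\partial_sr^s|+|\partial_s^2r^s|\le Cr$. Hence $u(r^s)$ and its first two $s$-derivatives are bounded by $C\hat u(r)$. By (3), the forms $H_s$, $\partial_sH_s$ and $\partial_s^2H_s$ are bounded by $CNK$.

(b) The form equals $L\langle\nabla\eta,\eta'\nabla h\rangle-L\langle\eta\nabla h,\nabla\eta'\rangle$. Use $|\nabla Y|\le1/(L\sqrt N)$ and $\|\nabla\eta\|\le\sqrt N\|\eta\|_*$.

(c) Part (a) and the group property give $\|D_s\eta\|_*\le e^{C|s|}\|\eta\|_*$ for all $s$. They also show that $[H/N,D_s]=D_s(H_s-H)/N$ has form norm at most $C|s|e^{C|s|}$. Since $Y$ changes by at most $|s|$ under $\Phi_s$, we have $\|[D_s,h(Y)]\|\le|s|\operatorname{Lip}(h)$. Now $e^{i\sigma g}=D_s$ with $s=\sigma/(NL)$. Integrate against $\nu$, and use (b) for the factor $h(Y)$.

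(d) With $s=\sigma/(NL)$, part (a) gives

$$iL[H,e^{i\sigma g}]=iLD_s(H_s-H)=i\sigma e^{i\sigma g}A/N+\text{negligible}.$$

Hence $iL[H,\theta(g)]=\theta'(g)A/N+\text{negligible}$. Since $D_s^*AD_s=\partial_sH_s$, the bound on $\partial_s^2H_s$ shows that $[A/N,q(g)]$ is negligible. This gives the stated form. ∎

### 4.2 Sharpness of the energy

Once the partition is removed, $\psi_k$ is no longer an eigenstate, and its energy variance may be infinite. We must exclude a branch of higher energy that stays behind. The energy shift does this.

**Lemma 4.** Let $Q=q(g)h(Y)$ be admissible and $\varphi=Q\psi_k(t)$. Uniformly in $t$,

$$\langle\varphi,(H/N)\varphi\rangle=(E_k/N)\|\varphi\|^2+o,\qquad\|\varphi\|_*^2\le C\|\varphi\|^2+o .\tag{10}$$

If $h$ vanishes for $Y>y$, then also $\langle\varphi,Y\varphi\rangle\le y\|\varphi\|^2+o$.

**Proof.** Take $M=H+\lambda n_1$. Since $n_1\psi_k=0$, the mean of $M$ in $\psi_k$ is $E_k$. Lemma 2 at $t=0$, with $Q=1$, then gives

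$$\langle\psi_k,|M-E_k|\psi_k\rangle=2\langle\psi_k,(E_k-M)_+\psi_k\rangle\le2C_0Ne^{-\beta\lambda}+2$$

for typical $k$. Also $|M-E_k|\le C\lambda NK$. Using $n_1\psi_k=0$ again, and the Schwarz inequality, we get for every $\eta$ in the form domain

$$|\langle\eta,(H-E_k)\psi_k\rangle|=|\langle\eta,(M-E_k)\psi_k\rangle|\le CN\big[\lambda(e^{-\beta\lambda}+N^{-1})\big]^{1/2}\|\eta\|_*.$$

As $\lambda$ can be any large fixed number, the right side is $N\|\eta\|_*\cdot o$. The evolution preserves $\|\cdot\|_*$, so the same bound holds for $\psi=\psi_k(t)$.

Now write

$$\langle Q\psi,(H-E_k)Q\psi\rangle=\langle Q^*Q\psi,(H-E_k)\psi\rangle+\langle Q\psi,[H,Q]\psi\rangle .$$

By the last bound and Lemma 3(c), both terms are $N\cdot o$. This proves (10). The final claim follows from $\|[q(g),h(Y)]\|\to0$. ∎

Lemmas 2 and 4 combine into the following rule. If $M\le H+NX$ for a form $X$, and $\varphi=Q\psi_k(t)$ with $Q$ admissible, then

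$$\overline{\langle\varphi,X\varphi\rangle}\ge\alpha\,\overline{\|\varphi\|^2}-o .\tag{11}$$

We apply it with two choices of the unitary $V$.

### 4.3 The gas next to an empty chamber

The first choice shows that the imbalance is extensive whenever the right chamber is nearly empty.

**Lemma 5.** There is $y_0>0$, independent of $q$ and $h$, such that the following holds. If $h$ vanishes for $Y>y_0$ and $\varphi=q(g)h(Y)\psi_k(t)$, then

$$\overline{\langle\varphi,(A/N)\varphi\rangle}\ge\frac{Pv}{10}\,\overline{\|\varphi\|^2}-o .\tag{12}$$

**Proof.** Take $V=D_s$ and $a=1-s/4$, with $s>0$ small. Since $w\ge L/2$ near the partition, $\Phi_s(x)>aL$ implies $x>(1+s/4)L$. Hence $D_s^*n_aD_s\le4NY/s$. By Lemma 3(a), rule (11) applies with

$$X=sA/N+Cs^2K+4\lambda Y/s .$$

Choose $\lambda$, depending on $s$, so that $\alpha\ge Pvs/5$. With Lemma 4 we obtain

$$\overline{\langle\varphi,(A/N)\varphi\rangle}\ge\Big(\frac{Pv}5-Cs-\frac{4\lambda y_0}{s^2}\Big)\overline{\|\varphi\|^2}-o .$$

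Fix $s$ so that $Cs\le Pv/20$, and then $y_0$ so that $4\lambda y_0/s^2\le Pv/20$. ∎

The second choice shows that such a gas is nearly at rest.

**Lemma 6.** There is $C_1$ such that the following holds for all small $\delta>0$, with $m=\lfloor\delta^{-1/5}/(2C_1)\rfloor$. If $h$ vanishes for $Y>2\delta$ and $\eta=h(Y)\psi_k(t)$, then

$$\overline{\|\eta\|^2}\le2\,\overline{\|\mathbf 1(|g|\le1/m)\,\eta\|^2}+o .\tag{13}$$

**Proof.** Let $\kappa=\pm\delta^{1/5}$, and take the boost

$$V=\exp\Big(\frac{i\kappa}L\sum_i\int_0^{x_i}w(x)\,dx\Big).$$

It commutes with $n_a$, and $V^*HV\le H+2\kappa Ng+\kappa^2N$. Choose $a=1+\kappa^2$ and $\lambda=1/|\kappa|$. Then $\lambda n_a\le NY/|\kappa|^3$ and $\alpha\ge-C\kappa^2$.

Rule (11) applies with $X=2\kappa g+\kappa^2+Y/|\kappa|^3$. Using Lemma 4 and both signs of $\kappa$, we obtain, for $\varphi=q(g)\eta$ with any admissible $q$,

$$\big|\overline{\langle\varphi,g\varphi\rangle}\big|\le C_1\delta^{1/5}\,\overline{\|\varphi\|^2}+o .$$

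Apply this to $q_\pm=(mg\pm1)/(mg+i)$. These satisfy

$$|q_+|^2+|q_-|^2=2,\qquad g\big(|q_+|^2-|q_-|^2\big)=\frac4m\,\frac{m^2g^2}{1+m^2g^2}.$$

It follows that

$$\overline{\Big\langle\eta,\frac{m^2g^2}{1+m^2g^2}\,\eta\Big\rangle}\le\tfrac12C_1m\delta^{1/5}\,\overline{\|\eta\|^2}+o\le\tfrac14\overline{\|\eta\|^2}+o .$$

The function of $g$ on the left exceeds $1/2$ for $|g|>1/m$. So this range carries at most half of $\overline{\|\eta\|^2}$, up to $o$. ∎

## 5. The Free Expansion

### 5.1 Quantum free expansion

Recall that

$$\mathcal P_k(t,\delta)=\big\langle\psi_k(t),\mathbf 1\big(\min(N_{\rm L},N_{\rm R})\le\delta N\big)\psi_k(t)\big\rangle .$$

**Theorem 7.** Assume (3), and let $d\ge1$, $v>0$ and $0<\beta<\infty$. There is a constant $C$ with the following property. For each $\delta>0$ there are $c>0$ and $N_0$ such that, for $N\ge N_0$ and every time interval $I$ with $|I|\ge L$,

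$$\overline{\mathcal P_k(t,\delta)}\le C\delta^{1/5}$$

for all $k$ outside a set of probability at most $e^{-cN}$.

**Proof.** It suffices to treat small $\delta$. Choose Lipschitz cutoffs $h_0$ and $h_\delta$ as follows: $h_0=1$ on $[0,y_0/2]$ and vanishes beyond $y_0$, while $h_\delta=1$ on $[0,\delta]$ and vanishes beyond $2\delta\le y_0/2$. Put

$$\psi=\psi_k(t),\qquad\eta_0=h_0(Y)\psi,\qquad\eta=h_\delta(Y)\psi=h_\delta(Y)\eta_0 .$$

With $m$ from Lemma 6, define

$$q_m(g)=\frac1{\sqrt m}\sum_{j=0}^{m-1}e^{ijg},\qquad\theta(g)=\int_0^g\big(|q_m(g')|^2-1\big)\,dg' .$$

The Fejér kernel $|q_m|^2$ is nonnegative and has mean one. Hence $\theta$ is a trigonometric polynomial with $|\theta|\le2\pi$ for every $m$. Also $|q_m|^2\ge m/4$ for $|g|\le1/m$, since $\cos1>1/2$.

Consider the observable $B=h_0(Y)\theta(g)h_0(Y)$. It is bounded on the form domain, so its expectation is differentiable, with derivative $\langle\psi,i[H,B]\psi\rangle$. Lemma 3(d) gives

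$$L\frac{d}{dt}\langle\psi,B\psi\rangle=\Big\langle q_m\eta_0,\frac ANq_m\eta_0\Big\rangle-\Big\langle\eta_0,\frac AN\eta_0\Big\rangle+2\operatorname{Re}\big\langle\psi,iL[H,h_0]\,\theta\eta_0\big\rangle+o .\tag{14}$$

By Lemma 4, both $\|\eta_0\|_*$ and $\|\theta\eta_0\|_*$ are at most $C+o$, with $C$ independent of $m$. By Lemma 3(a,b), the second and third terms on the right of (14) are therefore bounded by $C+o$.

The time average of the left side is at most $4\pi L/|I|\le4\pi$. Lemma 5 bounds the average of the first term on the right from below. We conclude that

$$\overline{\|q_m\eta_0\|^2}\le C+o,\tag{15}$$

with $C$ independent of $m$.

Since $\|[q_m(g),h_\delta(Y)]\|\to0$, we have $\|q_m\eta\|\le\|q_m\eta_0\|+o$. Lemma 6 and (15) now give

$$\overline{\|\eta\|^2}\le\frac8m\,\overline{\|q_m\eta\|^2}+o\le\frac Cm+o .$$

The event $N_{\rm R}\le\delta N$ implies $Y\le\delta$, so its probability is at most $\|\eta\|^2$. Taking the error $o$ below $1/m$, we bound its time-averaged probability by $C\delta^{1/5}$.

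For the event $N_{\rm L}\le\delta N$, reflect the trajectories by $x\mapsto2L-x$. The reflected vectors are orthonormal and solve the same Schrödinger equation. They also obey the bound on $H-E_k$ in the proof of Lemma 4. The argument used nothing else about $\psi_k(t)$, so it applies to them.

Only finitely many exceptional sets have occurred, and their union is exponentially improbable. ∎

**Corollary 8.** For typical $k$, a measurement at a uniformly random time in $I$ gives

$$\Delta_{\rm i}W\ge2\delta W_0$$

with probability at least $1-C\delta^{1/5}$. In particular, there is $w_0>0$, independent of $N$ and $I$, such that for typical $k$

$$\overline{\langle\psi_k(t),\Delta_{\rm i}W\,\psi_k(t)\rangle}\ge w_0N .$$

**Proof.** Combine Theorem 7 with (5). For the second claim, choose $\delta$ with $C\delta^{1/5}\le1/2$, and use $\Delta_{\rm i}W\ge0$. ∎

Near the ground state there are no exceptional microstates. Let $e(v)$ be the limiting ground-state energy per particle, and let $P_0=-e'(v+)$.

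**Theorem 9.** Assume (3) and $P_0>0$. There is $C$ such that, for each $\delta>0$, there are $\epsilon>0$ and $N_0$ with the following property. For $N\ge N_0$, *every* microstate with $E_k\le N(e(v)+\epsilon)$ satisfies (2) on every interval with $|I|\ge L$.

**Proof.** By (T) and convexity, the ground-state energy of $N-n$ particles in $\Lambda'$ is at least $Ne(av)-C'n-o(N)$. Insert this in (7), take $\lambda\ge b+C'$, and let $N$ and then $J$ grow. We obtain the operator inequality

$$H+\lambda n_a\ge N\big[e(v)+P_0v(1-a)-o(1)\big].$$

For the stated $k$ and large $N$, this gives $M\ge E_k+N[P_0v(1-a)-2\epsilon]$.

For a given $\delta$, the proof of Theorem 7 uses finitely many values of $\lambda$. Choose $2\epsilon\le e^{-\lambda}$ for all of them. Then the left side of (8) vanishes, with $\alpha=P_0v(1-a)-e^{-\lambda}$. The probabilities $p_k$ entered the argument only through (8) and the bound $E_k\le CN$. The argument therefore applies with no exceptional set. ∎

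The condition $P_0>0$ holds at every density for fermions with $u\ge0$. It also holds for three-dimensional bosons with nonzero $u\ge0$, by the lower bound in [18]. In both cases $e(v)$ is convex and positive, and tends to zero as $v\to\infty$.

### 5.2 Classical free expansion

Now let the particles obey Newton's equations, with specular reflection at the walls. In addition to (3), assume that $u(|\mathbf r|)$ is $C^2$ on $\mathbb R^d$ or tends to $+\infty$ at the origin. The flow $z\mapsto z_t$ then exists almost everywhere and preserves phase space volume [19]. The initial point $z$ is drawn from the Gibbs distribution of the left chamber.

**Theorem 10.** Theorem 7 and Corollary 8 hold for the classical gas, with $k$ replaced by $z$. Thus a typical single trajectory has $\min(N_{\rm L},N_{\rm R})\le\delta N$ during at most a fraction $C\delta^{1/5}$ of $I$.

**Proof.** Replace traces by integrals $\int dz/N!$, and replace $\langle Q\psi_k(t),XQ\psi_k(t)\rangle$ by $|Q(z_t)|^2X(z_t)$.

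For Lemma 1, use sharp cuts at the $J$ layers. In every configuration, at least one cut has a cross interaction of at most $CJ^{-\gamma}NK$ in absolute value. Summing over cuts and over $S$ gives the same bound on the partition function.

Inequality (9) follows from conservation of volume, so Lemma 2 holds. The maps $D_s$ and $V$ become the canonical transformations

$$(x,p)\mapsto\big(\Phi_s(x),\,p/\Phi_s'(x)\big),\qquad p\mapsto p+\kappa w(x)/L .$$

Lemma 3(a) holds pointwise. Lemma 4 is immediate, because $H(z_t)=H(z)$. Lemmas 5 and 6 follow as before.

Finally, $G=\sum_iw(x_i)p_i$ does not jump at a wall collision. Indeed, $w$ vanishes on the end walls, and the side walls do not change the momentum along $x$. Hence $\dot g=A/(NL)$ and $|\dot Y|\le C/L$ for typical $z$, and (14) is the chain rule. The rest of the proof is unchanged. ∎

## 6. Discussion and Conclusion

Reference [1] posed two questions: how Hamiltonian trajectories accommodate a change of phase space volume, and what is dissipated in an isolated expansion.

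1. **The missing microstates are reached.** Since $\delta$ in (2) is arbitrary, the time-averaged probability of finding all the particles in the left chamber tends to zero as $N\to\infty$. The trajectories spend almost all their time among the microstates that were initially absent.

2. **The dissipation is extensive.** Lemma 5 gives a microforce imbalance of order $N$, and Corollary 8 gives dissipated work of order $N$. Both hold along the actual trajectory of a typical microstate, with no assumption of internal equilibrium. The initial state may be a gas, a liquid or a solid, or may contain coexisting phases.

Two features of the result cannot be removed. First, "most times" cannot be replaced by "all times". The ideal quantum gas satisfies (3) and revives exactly at $t=8L^2/\pi$; compare [5]. Second, the order $L$ of the time scale is optimal for the variable $Y$ that the proof controls. Lemma 3(b) gives $\langle Y\rangle\le Ct/L$, so $Y$ remains small for $t\ll L$. General lower bounds of this kind are discussed in [20].

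The result also has limits. It shows that a positive fraction of $W_0$ is dissipated, and not that $N_{\rm R}/N$ approaches $1/2$. That fraction is not computed and can be very small, as it should be expected to be for a cold solid with a low vapor pressure. We do not claim that the exponent $1/5$ is optimal. Hard cores and Coulomb forces violate (3) and are not covered. Lattice gases are not covered either, because the proof uses the local balance of momentum.
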